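\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\T}{^{\top}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rank}{rank}
\newenvironment{romanlist}{\begin{enumerate}[label=\upshape(\roman*)]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
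\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Edge colors and the metric coloring]{Polytopal Symmetries are Captured by Edge Colors, but not by the Metric Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B11, 52B15, 52B35, 52C25, 05C50}
\keywords{convex polytopes, edge-graph, orthogonal symmetries, graph coloring, reconstruction, Gale diagrams}

\begin{abstract}
The metric coloring of the edge-graph of a convex polytope $P\subset\RR^d$ with $0\in\Int(P)$ records the norms of the vertices and the inner products of adjacent vertices. Winter asked whether every symmetry of this colored graph comes from an isometry of $P$, and later conjectured that these data determine $P$. We show that both statements are false in every dimension $d\ge5$. The first fails for a polytope with $d+4$ vertices, and we prove that this number is optimal. We also strengthen Winter's theorem that suitable vertex and edge colors capture the linear, and the orthogonal, symmetries of $P$: for $d\ge3$, edge colors alone suffice.
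\end{abstract}

\maketitle

\section{Introduction}

A convex polytope $P\subset\RR^d$ has a group $\Aut_{\GL}(P)$ of linear symmetries and a subgroup $\Aut_{\OO}(P)$ of orthogonal symmetries. Both act on the edge-graph $G_P$, which typically has many further automorphisms. One can try to remove these by coloring the graph.

Bremner et al.\ \cite{BDPRS} showed that $\Aut_{\OO}(P)$ is recovered if \emph{all} pairs of vertices are colored by their inner products. Winter \cite{Win21} proved that, for either group, it is enough to color the vertices and edges of $G_P$. His colors are the entries of a matrix constructed by Izmestiev \cite{Izm}, which depend on the global shape of $P$. He asked whether this result can be improved in the following two ways.

First, can the Izmestiev matrix be dispensed with in the orthogonal case, so that one keeps only the inner products along edges and the norms of the vertices \cite[Question 6.6]{Win21}? This is the \emph{metric coloring}. An affirmative answer would follow from his later \emph{reconstruction conjecture} \cite[Conjecture 1.1]{Win24}, read with labeled vertices. It states that a polytope is determined up to isometry by its edge-graph, its edge lengths, and the distances from its vertices to an interior point. Winter verified the conjecture for combinatorially equivalent polytopes (hence for $d\le3$), for centrally symmetric polytopes, and for small perturbations. The local statement was recently refined by Pachyli, Prosanov and Winter \cite{PPW}, and the argument for combinatorially equivalent polytopes has led to a short proof of Stoker's conjecture \cite{GTW}. A related result on inscribed $3$-polytopes is due to Morozov \cite{Mor}. To our knowledge the general case has remained open.

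Second, can the vertex colors be dispensed with when $d\ge3$ \cite[Question 6.3]{Win21}?

We show that the answer to the first question is no, that the reconstruction conjecture is false, and that the answer to the second question is yes. The counterexample is a $5$-polytope with nine vertices, and it can be checked by hand.

\subsection{Notation and setting}

We follow the conventions of \cite{Win21}. Polytopes are convex and full-dimensional, and have the origin in their interior. The vertices of $P\subset\RR^d$ are $v_1,\dots,v_n$, and they form the columns of $\Phi\in\RR^{d\times n}$. The edge-graph is $G_P=(V,E)$ with $V=\{1,\dots,n\}$. A \emph{non-edge} is a pair of distinct non-adjacent vertices.

For a coloring $\cc$ of $V\cup E$, or of $E$ only, let $\Aut(G_P^\cc)$ be the group of graph automorphisms that preserve all colors. We say that $\cc$ \emph{captures the linear} (resp.\ \emph{orthogonal}) \emph{symmetries} of $P$ if $\Aut(G_P^\cc)$ consists exactly of the permutations of $V$ induced by $\Aut_{\GL}(P)$ (resp.\ $\Aut_{\OO}(P)$). The \emph{metric coloring} is
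\[
\mm(i):=\|v_i\|^2\quad(i\in V),\qquad \mm(ij):=\ip{v_i}{v_j}\quad(ij\in E).
\]
Knowing these numbers is the same as knowing the edge lengths and the distances from the vertices to the origin.

\begin{definition}\label{def:twins}
Let $Q\subset\RR^e$ have vertices $w_1,\dots,w_n$, forming the columns of $\Psi$. We call $P$ and $Q$ \emph{twins} if they have the same edge-graph on $V$ and the same metric coloring. Their \emph{defect} is the symmetric matrix
\[
D:=\Psi\T\Psi-\Phi\T\Phi,\qquad D_{ij}=\ip{w_i}{w_j}-\ip{v_i}{v_j}.
\]
\end{definition}

The defect is supported on the non-edges, and it vanishes if and only if a linear isometry maps each $v_i$ to $w_i$. Every $\sigma\in\Aut(G_P^\mm)$ defines a twin of $P$ by relabeling, $w_i:=v_{\sigma(i)}$. The metric coloring captures the orthogonal symmetries of $P$ if and only if all these twins have defect zero.

An \emph{affine dependence} of points $v_1,\dots,v_n$ is a vector $c\in\RR^n$ with $\sum_i c_i=0$ and $\sum_ic_iv_i=0$. We use the standard face criterion \cite[Section 5.4]{Gru}: a set $I\subseteq V$ indexes exactly the points on some face of $\conv\{v_1,\dots,v_n\}$ if and only if
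\begin{equation}\label{eq:face}
\text{every affine dependence that is $\le0$ outside $I$ vanishes outside $I$.}
\end{equation}

Our main results are the following.
\begin{itemize}
\item For every $d\ge5$ there is a $d$-polytope with $d+4$ vertices whose orthogonal symmetries are not captured by $\mm$ (Theorem~\ref{thm:counter}).
\item For every $d\ge5$ there are $d$-dimensional twins that are not even combinatorially equivalent (Theorem~\ref{thm:reconstruct}).
\item If $n\le d+3$, then $\mm$ captures the orthogonal symmetries (Theorem~\ref{thm:works}).
\item For $d\ge3$, the linear and the orthogonal symmetries are each captured by a coloring of the edges alone (Theorem~\ref{thm:edges}).
\end{itemize}
We do not settle the case $d=4$ for the metric coloring.

\subsection{Overview}

Section~\ref{sec:counter} contains the counterexamples and uses nothing beyond \eqref{eq:face}. In Section~\ref{sec:defect} we show that a non-zero defect has at least three positive and three negative eigenvalues. In Section~\ref{sec:works} we combine this with Gale diagrams to show that our counterexamples have as few vertices as possible. Section~\ref{sec:edges} treats edge colorings, and Section~\ref{sec:outlook} lists what remains open.

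\section{A counterexample for the metric coloring}\label{sec:counter}

The idea is to attach a triangle to a $5$-simplex in two ways. The two polytopes obtained have the same edges, but differ in which triangles of the simplex are faces.

\subsection{Nine points in dimension five}

\begin{construction}\label{con:nine}
Identify $\RR^5$ with $\RR\times\CC\times\CC$, with the standard real inner product. Put $\omega:=e^{2\pi\mathrm i/3}$ and $h:=\sqrt{7/44}$. For $j\in\mathbb Z/3$ let
\[
\begin{array}{r@{\;}c@{\;}r@{\quad}r@{\quad}r@{\,}l}
a_j&:=\big(&-11h,&-(9+17\omega)\,\omega^j,&11\,\omega^j&\big),\\[0.5ex]
s_j&:=\big(&h,&7\,\omega^j,&(4+7\omega)\,\omega^j&\big),\\[0.5ex]
t_j&:=\big(&-h,&-7\,\omega^j,&(4+7\omega^2)\,\omega^j&\big),
\end{array}
\]
and let $P_5$ be the convex hull of these nine points.
\end{construction}

The rotation $(x,\zeta,\eta)\mapsto(x,\omega\zeta,\omega\eta)$ raises all indices by one.

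\begin{lemma}\label{lem:dependences}
We have $0\in\Int(P_5)$, and the three relations
\begin{equation}\label{eq:relations}
2a_j+5s_j-a_{j+1}-6t_{j+1}=0,\qquad j\in\mathbb Z/3,
\end{equation}
form a basis of the affine dependences of the nine points.
\end{lemma}

\begin{proof}
Since $s_j+t_j=(0,0,\omega^j)$, the six points $s_j,t_j$ sum to zero and their span contains $0\times0\times\CC$. Modulo this plane, the $s_j$ span $\RR\times\CC$. So the six points form a $5$-simplex with barycenter $0$. In particular $0\in\Int(P_5)$, and the affine dependences form a space of dimension $9-6=3$.

Using $\omega^2=-1-\omega$ one finds
\[
2a_0+5s_0=(-17h,\;17-34\omega,\;42+35\omega)=a_1+6t_1 .
\]
The other two relations follow by rotation. Their coefficients sum to zero, and they are independent because each involves a different $s_j$.
\end{proof}

\begin{lemma}\label{lem:faces}
All nine points are vertices of $P_5$. Moreover:
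\begin{romanlist}
\item the non-edges are the six pairs $a_js_j$ and $a_jt_j$;
\item $\{s_0,s_1,s_2\}$ is a face, but $\{t_0,t_1,t_2\}$ is not;
\item the non-triangular $2$-faces are the quadrilaterals $Z_j:=\{a_j,s_j,a_{j+1},t_{j+1}\}$;
\item $F_j:=\{a_j\}\cup\{s_k,t_k\mid k\ne j\}$ is a facet and a simplex.
\end{romanlist}
\end{lemma}

\begin{proof}
The combination of the relations \eqref{eq:relations} with weights $c_0,c_1,c_2$ has the coefficients
\[
2c_j-c_{j-1}\ \text{ at }a_j,\qquad 5c_j\ \text{ at }s_j,\qquad -6c_j\ \text{ at }t_{j+1}.
\]
Each non-zero $c_j$ contributes exactly one positive coefficient among $s_j$ and $t_{j+1}$. If $c\ne0$ but some $c_k$ vanishes, then some $a_j$ has a positive coefficient as well. Indeed, otherwise $0=8c_k\le4c_{k+2}\le2c_{k+1}\le c_k=0$. Hence a non-zero dependence has at least three positive coefficients, unless it is a multiple of a single relation \eqref{eq:relations}. In that case its positive part is $\{a_j,s_j\}$ or $\{a_{j+1},t_{j+1}\}$. By \eqref{eq:face}, all points are vertices and (i) holds.

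For (ii), a dependence that is $\le0$ outside $\{s_0,s_1,s_2\}$ has $c_j\ge0$ and $2c_j\le c_{j-1}$ for all $j$, so $c=0$. On the other hand, $c=(-1,-1,-1)$ gives a dependence that is negative everywhere outside $\{t_0,t_1,t_2\}$.

For (iii), a dependence that is $\le0$ outside $Z_j$ has $c_k=0$ for $k\ne j$, as one sees at $s_k$ and $t_{k+1}$. So $Z_j$ is a face, and it is a quadrilateral by \eqref{eq:relations}. Conversely, a non-triangular $2$-face supports a dependence with two positive coefficients, and so it is one of the $Z_j$.

For (iv), a dependence that is $\le0$ at $t_0,a_2,a_1,s_0$ has $0\le4c_2\le2c_1\le c_0\le0$, so it is zero. Thus $F_0$ is a face with five affinely independent vertices. The other $F_j$ follow by rotation.
\end{proof}

Let $\sigma$ be the permutation of the vertices given by
\[
\sigma(a_j)=a_{-j},\qquad\sigma(s_j)=t_{-j},\qquad\sigma(t_j)=s_{-j}.
\]

\begin{lemma}\label{lem:sigma}
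The permutation $\sigma$ lies in $\Aut(G_{P_5}^\mm)$, but it is not a symmetry of the face lattice of $P_5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faces}(i), $\sigma$ is an automorphism of the edge-graph, and by (ii) it maps a face to a non-face. It remains to compare inner products.

Consider the orthogonal map $R(x,\zeta,\eta):=(-x,-\bar\zeta,\bar\eta)$. Since $\overline{9+17\omega}=-(8+17\omega)$, we have
\[
R\,\sigma(s_j)=s_j,\qquad R\,\sigma(t_j)=t_j,\qquad R\,\sigma(a_j)=a_j+(22h,\omega^j,0).
\]
So $\sigma$ preserves all norms and inner products among the $s_j$ and $t_j$. It also preserves those among the $a_j$, by the rotational symmetry. Finally,
\begin{equation}\label{eq:defect}
\ip{\sigma(a_j)}{\sigma(s_k)}-\ip{a_j}{s_k}=22h^2+7\operatorname{Re}\omega^{j-k}=
\begin{cases}21/2&\text{if }j=k,\\0&\text{if }j\ne k,\end{cases}
\end{equation}
and the same holds with the opposite sign for $t_k$ in place of $s_k$. Thus inner products change only on the six non-edges.
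\end{proof}

\subsection{Higher dimensions and distinct combinatorial types}

We use two operations, each applied to both members of a pair of twins.

The \emph{pyramid} over $P\subset\RR^d$ is the convex hull of $P\times\{-1\}$ and the point $(0,1)\in\RR^d\times\RR$. It has the origin in its interior. The old colors increase by $1$, the apex has color $1$, and it is joined to all other vertices by edges of color $-1$. So pyramids over twins are twins.

Now let $d\ge3$, and let $F$ be a simplex facet with barycenter $b$. \emph{Stacking} onto $F$ means adding the vertex $(1+\varepsilon)b$ for a small $\varepsilon>0$. This replaces $F$ by the pyramids over its proper faces, and keeps all other proper faces. The new colors are determined by $\varepsilon$ and the Gram matrix of the vertices of $F$, which is part of the metric coloring. So stacking twins onto a common simplex facet, with the same $\varepsilon$, yields twins.

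\begin{theorem}\label{thm:counter}
For every $d\ge5$ there is a $d$-polytope with $d+4$ vertices whose metric coloring does not capture its orthogonal symmetries. Its colored edge-graph even has an automorphism that does not preserve the face lattice.
\end{theorem}

\begin{proof}
Take the $(d-5)$-fold pyramid over $P_5$, and extend the permutation $\sigma$ of Lemma~\ref{lem:sigma} by fixing the apexes.
\end{proof}

\begin{theorem}\label{thm:reconstruct}
For every $d\ge5$ there are two $d$-polytopes, with the origin in their interiors, that have the same edge-graph, the same edge lengths and the same vertex-origin distances, and that are not combinatorially equivalent under any bijection of their vertices. In particular, they are not isometric.
\end{theorem}

\begin{proof}
Let $Q_5$ be the twin of $P_5$ defined by $\sigma$. As $\sigma$ permutes the sets $Z_j$, and also the sets $F_j$, parts (i), (iii) and (iv) of Lemma~\ref{lem:faces} hold for $Q_5$ too. However, $\{s_0,s_1,s_2\}$ is not a face of $Q_5$.

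In both polytopes, stack onto $F_1$, then onto $F_2$, and then onto one of the new facets that contain $a_2$. Pass to $(d-5)$-fold pyramids. We obtain twins $P$ and $Q$ in which the $Z_j$ are still the only non-triangular $2$-faces, and in which $a_0,a_1,a_2$ have three different degrees.

An isomorphism of the face lattices of $P$ and $Q$ must permute the $a_j$, because these are the vertices that lie in two quadrilaterals. By the degrees it fixes each $a_j$, and hence each $Z_j$. It then fixes $s_j$, the vertex opposite to $a_j$ in $Z_j$. But $\{s_0,s_1,s_2\}$ is a face of $P$ and not of $Q$.
\end{proof}

This disproves the reconstruction conjecture \cite[Conjecture 1.1]{Win24}, and with it the stronger version with inequalities \cite[Conjecture 1.2]{Win24}.

\section{A linear algebra condition on counterexamples}\label{sec:defect}

In this section $P\subset\RR^d$ and $Q\subset\RR^e$ are twins with defect $D$. If one of them is a segment then $D=0$, so we assume $d,e\ge2$.

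Our tool is the system of \emph{Wachspress coordinates} of $P$ \cite{War}. This is a continuous map $\alpha\colon P\to\RR^n_{\ge0}$ with $\sum_i\alpha_i(x)=1$ and $\sum_i\alpha_i(x)v_i=x$ (see also \cite[Lemma 2.2]{GTW}). If $x$ lies in a face, then $\alpha(x)$ is necessarily supported on the vertices of that face.

\begin{theorem}[{Winter \cite[Theorem 3.2]{Win24}}]\label{thm:expansion}
Let $x\in\Int(P)$ and $\alpha=\alpha(x)$. If $w_1,\dots,w_n\in\RR^e$ satisfy $\|w_i-w_j\|\le\|v_i-v_j\|$ for all $ij\in E$, then
\[
\sum_{i,j}\alpha_i\alpha_j\|w_i-w_j\|^2\le\sum_{i,j}\alpha_i\alpha_j\|v_i-v_j\|^2,
\]
and equality implies that some affine map sends each $v_i$ to $w_i$.
\end{theorem}

The next lemma collects the consequences that we need. Its arguments are from \cite{Win24,GTW}; we include them to have the statements for labeled vertices. Put $\phi(x):=\Psi\alpha(x)$, which defines a continuous map $\phi\colon P\to Q$.

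\begin{lemma}\label{lem:zero}
Each of the following conditions implies $D=0$:
\begin{romanlist}
\item some affine map sends each $v_i$ to $w_i$;
\item $\alpha(x)\T D\,\alpha(x)\le0$ for some $x\in\Int(P)$;
\item $v_i\mapsto w_i$ induces an isomorphism of face lattices.
\end{romanlist}
\end{lemma}

\begin{proof}
(i) Let $A$ be the affine map. For fixed $i$, the affine function $y\mapsto\ip{Av_i}{Ay}-\ip{v_i}{y}$ vanishes at $v_i$ and at all its neighbors. These points span $\RR^d$ affinely, so the function is zero.

(ii) We have $\|v_i-v_j\|^2-\|w_i-w_j\|^2=2D_{ij}$ for all $i,j$. So equality holds in Theorem~\ref{thm:expansion}, and (i) applies.

(iii) Define $\psi\colon Q\to P$ like $\phi$, with the roles of $P$ and $Q$ exchanged. Then $\phi\circ\psi$ maps each face of $Q$ into itself. Its restriction to $\partial Q$ is therefore homotopic to the identity of $\partial Q$, and so $0$ lies in its image. Thus $\phi(x)=0$ for some $x$, and $x\in\Int(P)$ because $\phi(\partial P)\subseteq\partial Q$. Now $\alpha(x)\T D\,\alpha(x)=-\|x\|^2\le0$.
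\end{proof}

Part (iii) needs the whole face lattice. However, the edge-graph alone is enough to make \emph{two} coordinates of $\phi(x)$ vanish, and this gives the following.

\begin{theorem}\label{thm:inertia}
If $D\ne0$, then $D$ has at least three positive and at least three negative eigenvalues, counted with multiplicity.
\end{theorem}

\begin{proof}
Exchanging $P$ and $Q$ replaces $D$ by $-D$. So it suffices to show that $D=0$ if $D$ has at most two positive eigenvalues.

For $y\in\RR^e$ let $c(y)$ minimize $\|\Phi c\|$ subject to $\Psi c=y$. This is a least squares problem, so $c(y)$ can be chosen linearly in $y$. The quadratic form
\[
f(y):=c(y)\T D\,c(y)=\max\{c\T Dc\mid\Psi c=y\}
\]
is a pullback of $D$, and so it has at most two positive eigenvalues. Hence there is a linear surjection $\pi\colon\RR^e\to\RR^2$ with $f\le0$ on $\ker\pi$.

The polygon $\pi Q$ has the origin in its interior. Choose a vertex of $Q$ over each of its vertices. Two consecutive chosen vertices lie in the face of $Q$ over an edge of $\pi Q$, and we join them by a path in that face. The result is a closed walk in $G_Q=G_P$. Let $\gamma$ be the corresponding loop in the $1$-skeleton of $P$. Since $\phi$ maps each edge of $P$ affinely onto its counterpart, the loop $\pi\phi\gamma$ stays in $\partial(\pi Q)$ and winds once around the origin.

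The loops $\lambda\gamma$ with $0\le\lambda<1$ lie in $\Int(P)$ and contract $\gamma$ to a point. Hence $\pi\phi(x)=0$ for some $x\in\Int(P)$. Then $\alpha(x)\T D\,\alpha(x)\le f(\phi(x))\le0$, and Lemma~\ref{lem:zero}(ii) gives $D=0$.
\end{proof}

\begin{remark}
The bound is attained. By \eqref{eq:defect}, the defect of $P_5$ and $Q_5$ is the quadratic form $21\sum_jc_{a_j}(c_{s_j}-c_{t_j})$, which has exactly three positive and three negative eigenvalues.
\end{remark}

\section{Polytopes for which the metric coloring works}\label{sec:works}

Part (i) of the next theorem is due to Winter \cite{Win24}. Part (ii) extends his treatment of simplices by a Lipschitz argument, and shows that Construction~\ref{con:nine} could not have been simplicial. The main point is part (iii).

\begin{theorem}\label{thm:works}
The metric coloring captures the orthogonal symmetries of $P\subset\RR^d$ in each of the following cases:
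\begin{romanlist}
\item $d\le3$;
\item $P$ is simplicial;
\item $P$ has at most $d+3$ vertices.
\end{romanlist}
\end{theorem}

\begin{proof}
Fix $\sigma\in\Aut(G_P^\mm)$, let $Q$ be the twin that it defines, and let $D$ be the defect. We have to show $D=0$. Directly from Definition~\ref{def:twins}, if $\Phi c=0$ and $\Psi c'=0$, then
\begin{equation}\label{eq:signs}
c\T Dc\ge0,\qquad {c'}\T Dc'\le0,\qquad c\T Dc'=0.
\end{equation}
Since the origin is an interior point, both $\ker\Phi$ and $\ker\Psi$ contain vectors with only positive entries.

(i) In dimension at most three, every automorphism of the edge-graph preserves the face lattice, by Whitney's theorem \cite{Whi}. Apply Lemma~\ref{lem:zero}(iii).

(ii) Extend $v_i\mapsto w_i$ linearly to the cone over each facet of $P$. The vertices of a facet are pairwise adjacent, so the resulting continuous map on $\RR^d$ is an isometry on each cone. It is therefore $1$-Lipschitz, which gives $D_{ij}\ge0$ for all $i,j$. Now apply \eqref{eq:signs} to a positive vector $c'\in\ker\Psi$.

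(iii) Suppose that $D\ne0$, and let $W$ be the set of vertices that lie in a non-edge. By Theorem~\ref{thm:inertia},
\begin{equation}\label{eq:six}
|W|\ge\rank D\ge6 .
\end{equation}
By \eqref{eq:face}, every non-zero affine dependence has at least two positive coefficients, and the non-edges are the positive parts of those with exactly two. If $n\le d+2$, there are at most two non-edges, contrary to \eqref{eq:six}. So $n=d+3$.

We pass to a Gale transform $g_1,\dots,g_n\in\RR^2$, so that the affine dependences of $P$ are the vectors $(\ip{u}{g_i})_i$ with $u\in\RR^2$. Put
\[
N(u):=\{i\mid\ip{u}{g_i}>0\},\qquad U:=\{u\in S^1\mid|N(u)|=2\},\qquad X:=\{i\mid g_i\ne0\}.
\]
The set $U$ is closed, the non-edges are the sets $N(u)$ with $u\in U$, and $W\subseteq X$.

\smallskip
\emph{Step 1: $|X|\ge7$.} The polytope $P$ is an iterated pyramid over its face with vertex set $X$, which has dimension $|X|-3$ \cite[Section 5.4]{Gru}. If $|X|\le6$, then this face is a $3$-polytope and $X=W$. So $\sigma$ restricts to an automorphism of its edge-graph. By Whitney's theorem $\sigma$ preserves the face lattice of $P$, and $D=0$ by Lemma~\ref{lem:zero}(iii).

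\smallskip
\emph{Step 2: $U$ contains two opposite vectors.} Assume that it does not. If $0\notin\conv U$, then $U$ lies in an arc shorter than a half-circle with endpoints $u_1,u_2\in U$. Then $W\subseteq N(u_1)\cup N(u_2)$, contrary to \eqref{eq:six}. If $0\in\conv U$, then three vectors of $U$ span $\RR^2$ positively, and their sets $N(u)$ cover $X$, contrary to Step 1.

\smallskip
\emph{Step 3: the non-edges.} By Step 2 we may assume that $N(0,1)=\{1,2\}$ and $N(0,-1)=\{3,4\}$. The other elements of $X$ form two sets $X_+$ and $X_-$, whose vectors lie on the positive and the negative horizontal half-axis. Any non-edge that meets $X_\pm$ contains all of $X_\pm$. By Step 1, at most one of the two sets is a singleton, so by \eqref{eq:six} one of them is itself a non-edge. After a linear change of coordinates we have $X_+=\{5,6\}=N(1,0)$, and $X_-\ne\varnothing$ by Step 1.

The vectors $g_1,\dots,g_4$ now lie in the closed left half-plane. If $x>0$, then $N(x,y)$ contains $\{5,6\}$. If $x<0$ and $y\ne0$, then $N(x,y)$ contains $X_-$ together with $\{1,2\}$ or $\{3,4\}$. So the only possible non-edge besides $12$, $34$ and $56$ is $N(-1,0)\supseteq X_-$.

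Call an affine dependence a \emph{square} $ij|kl$ if it is positive at $i,j$, negative at $k,l$, and zero elsewhere. The pairs $ij$ and $kl$ are its \emph{diagonals}, and we disregard their order. Up to renaming, we are left with three cases:
\[
\begin{array}{c|l|l}
&\text{non-edges}&\text{squares of }P\\\hline
\text{(a)}&12,\ 34,\ 56&12|34\\
\text{(b)}&12,\ 34,\ 56,\ 78&12|34,\ \ 56|78\\
\text{(c)}&12,\ 34,\ 56,\ 17&12|34,\ \ 56|17
\end{array}
\]

\smallskip
\emph{Step 4: comparing squares.} The squares of $Q$ are the preimages under $\sigma$ of those of $P$, and $\sigma$ permutes the non-edges. The last identity in \eqref{eq:signs} gives:
\begin{itemize}
\item[$(*)$] if a square of $P$ and a square of $Q$ share a diagonal $ij$, and no other non-edge has one end in the first square and the other end in the second, then $D_{ij}=0$.
\end{itemize}

In cases (b) and (c), the two squares form a basis of the affine dependences. In the corresponding coordinates all Gale vectors lie on the axes, with at most one exception. So the sign patterns of the two squares determine those of all dependences, and hence the face lattice. By Lemma~\ref{lem:zero}(iii), the squares of $Q$ must therefore pair up the non-edges differently. In case (b), $(*)$ then gives $D=0$. In case (c), the squares of $Q$ are $12|56$ and $34|17$, and $(*)$ gives $D_{12}=D_{17}=0$, so that $\rank D\le4$. Both conclusions contradict \eqref{eq:six}.

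In case (a), all of $D_{12},D_{34},D_{56}$ are non-zero by \eqref{eq:six}. So by $(*)$ the square of $Q$ is also $12|34$. The last identity in \eqref{eq:signs}, applied to the two squares, shows that $D_{12}$ and $D_{34}$ have opposite signs. Exchanging $P$ with $Q$, or $12$ with $34$, if necessary, we may assume $D_{56}<0$ and $D_{34}<0<D_{12}$. Take a positive vector in $\ker\Phi$, and subtract from it the largest multiple of the square $12|34$ of $P$ that keeps it non-negative. We get $c\in\ker\Phi$ with $c_1c_2=0$ and $c_3,c_4,c_5,c_6>0$. Then $c\T Dc<0$, which contradicts \eqref{eq:signs}.
\end{proof}

Together with Theorem~\ref{thm:counter} this gives:

\begin{corollary}
For $d\ge5$, the least number of vertices of a $d$-polytope whose metric coloring fails to capture its orthogonal symmetries is exactly $d+4$.
\end{corollary}

\section{Coloring only the edges}\label{sec:edges}

We now turn to colorings that work for all polytopes. They are built from the \emph{Izmestiev matrix} of $P$, with the sign convention of \cite{Win24}.

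\begin{theorem}[{\cite[Theorem 2.4]{Izm}, \cite[Proposition 4.6]{Win21}}]\label{thm:izmestiev}
For $d\ge2$ there is a symmetric matrix $M\in\RR^{n\times n}$ such that
\begin{romanlist}
\item $M_{ij}>0$ on edges and $M_{ij}=0$ on non-edges;
\item $M$ has exactly one positive eigenvalue, counted with multiplicity;
\item $\ker M$ is the row space of $\Phi$;
\item $M_{\sigma(i)\sigma(j)}=M_{ij}$ for all $i,j$ whenever $\sigma$ is induced by a linear symmetry of $P$.
\end{romanlist}
\end{theorem}

The coloring in \cite{Win21} gives the vertex $i$ the color $M_{ii}$. We move this information to the edges, at the price of forgetting which end it belongs to.

\begin{definition}
For $ij\in E$ put
\[
\ee(ij):=\big(M_{ij},\,\{M_{ii},M_{jj}\}\big),\qquad
\ee_{\OO}(ij):=\big(\ee(ij),\,\ip{v_i}{v_j},\,\{\|v_i\|,\|v_j\|\}\big).
\]
\end{definition}

Information can be lost in this way only if the graph is bipartite.

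\begin{lemma}\label{lem:swap}
Let $f$ be a function on $V$, and let $\sigma\in\Aut(G_P)$ satisfy $\{f(\sigma(i)),f(\sigma(j))\}=\{f(i),f(j)\}$ for all $ij\in E$. Then either $f\circ\sigma=f$, or $G_P$ is bipartite, $f$ takes two different constant values on its two classes, and $\sigma$ exchanges the classes.
\end{lemma}

\begin{proof}
If $f(\sigma(i))\ne f(i)$, then every neighbor $j$ of $i$ has $f(j)=f(\sigma(i))$ and $f(\sigma(j))=f(i)$. In particular $f(\sigma(j))\ne f(j)$. The claim follows since $G_P$ is connected.
\end{proof}

\begin{theorem}\label{thm:edges}
If $d\ge3$, then the edge coloring $\ee$ captures the linear symmetries of $P$, and the edge coloring $\ee_{\OO}$ captures its orthogonal symmetries.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:izmestiev}(iv), linear symmetries preserve $\ee$ and orthogonal symmetries preserve $\ee_{\OO}$. We prove the converse statements.

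Let $\sigma\in\Aut(G_P^\ee)$. The matrix $M^\sigma:=(M_{\sigma(i)\sigma(j)})_{i,j}$ agrees with $M$ off the diagonal. If $M^\sigma=M$, then $\sigma$ is induced by a linear symmetry \cite[Theorem 4.7]{Win21}. Otherwise Lemma~\ref{lem:swap} shows that $G_P$ is bipartite, with classes $A$ and $B$ exchanged by $\sigma$, and that the diagonal of $M$ takes a value $a$ on $A$ and a value $b\ne a$ on $B$. We show that this is impossible.

From $\sum_jM_{ij}v_j=0$ we obtain
\[
a\sum_{i\in A}\|v_i\|^2=-\sum_{i\in A,\,j\in B}M_{ij}\ip{v_i}{v_j}=b\sum_{j\in B}\|v_j\|^2 .
\]
As $a\ne b$, this forces $ab>0$. Name the classes so that $\lambda:=\sqrt{b/a}<1$, and let $\Lambda$ be the diagonal matrix with entries $\lambda$ on $A$ and $\lambda^{-1}$ on $B$. Then $M^\sigma=\Lambda M\Lambda$. The rows of $(v_{\sigma(1)},\dots,v_{\sigma(n)})$ lie in $\ker M^\sigma=\Lambda^{-1}\ker M$. By Theorem~\ref{thm:izmestiev}(iii) there is a linear map $T$ with $\Lambda_{ii}v_{\sigma(i)}=Tv_i$ for all $i$, and $T$ is invertible because the $v_{\sigma(i)}$ span $\RR^d$. So the rescaled points
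\[
\lambda^{-1}v_i\quad(i\in A),\qquad\lambda v_j\quad(j\in B)
\]
are the vertices of $T^{-1}P$, and with these labels the edge-graph of $T^{-1}P$ is again $G_P$.

Take a $2$-face $F$ of $P$. It is a proper face since $d\ge3$, so some linear functional equals $1$ on $F$ and is smaller on the rest of $P$. On the rescaled points, its maximum $\lambda^{-1}$ is attained exactly at the vertices of $F$ that belong to $A$. There are at least two of these, because $F$ is a polygon with a bipartite edge-graph. Hence $T^{-1}P$ has an edge with both ends in $A$, a contradiction. This proves the first claim.

Now let $\sigma$ preserve $\ee_{\OO}$. By the first claim, $\sigma$ is induced by some $T\in\Aut_{\GL}(P)$. If $\sigma$ preserves the norms of the vertices, then it preserves $\mm$, and $T$ is orthogonal by Lemma~\ref{lem:zero}(i). Otherwise, by Lemma~\ref{lem:swap}, $G_P$ is bipartite and $\sigma$ changes every norm. The bilinear form $\beta(x,y):=\ip{Tx}{Ty}-\ip xy$ vanishes on adjacent vertices, so
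\[
0=\beta\Big(v_i,\sum_jM_{ij}v_j\Big)=M_{ii}\,\beta(v_i,v_i)\qquad\text{for all }i\in V.
\]
Since $\beta(v_i,v_i)\ne0$, the diagonal of $M$ is zero. As $G_P$ is bipartite, the spectrum of $M$ is then symmetric about $0$, and Theorem~\ref{thm:izmestiev}(ii) and (iii) give $n=d+2$. But a bipartite graph of minimum degree at least $d$ has at least $2d$ vertices. This contradicts $d\ge3$.
\end{proof}

The bound $d\ge3$ cannot be lowered, as was already noted in \cite{Win21}. For instance, stretch every second vertex of a regular hexagon by a factor slightly larger than $1$. The edges still form a single orbit, but the polygon has only six linear symmetries.

The colorings $\ee$ and $\ee_{\OO}$ are constant on the edge orbits of the respective groups, so we also obtain the following. Its last statement removes the assumption of vertex-transitivity from \cite[Corollary 6.1]{Win21} in dimension at least three.

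\begin{corollary}
If $d\ge3$, then coloring the edges by their orbits under $\Aut_{\GL}(P)$ (resp.\ $\Aut_{\OO}(P)$) captures the linear (resp.\ orthogonal) symmetries. In particular, if one of these groups is transitive on the edges, then it induces all of $\Aut(G_P)$.
\end{corollary}

\section{Outlook, open questions and further notes}\label{sec:outlook}

\subsection{Dihedral angles}

Stoker's conjecture, now a theorem \cite{WX,Bi,GTW}, says that combinatorially equivalent polytopes with equal dihedral angles have congruent facet normals. Under polarity, the edge-graph becomes the adjacency graph of the facets, and the metric coloring determines the dihedral angles and the distances from the facet hyperplanes to the origin. By Theorem~\ref{thm:reconstruct}, for $d\ge5$ all these data together do not determine the combinatorial type. Applying the same translation to $P_5$ and $Q_5$, whose defect is non-zero, shows that combinatorial equivalence in Stoker's theorem cannot be weakened to an isomorphism of facet adjacency graphs.

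\subsection{Dimension four}

The metric coloring works for all polytopes of dimension $d\le3$, and fails for some polytope in each dimension $d\ge5$. We were not able to decide the remaining case.

\begin{question}
Does the metric coloring capture the orthogonal symmetries of every $4$-polytope?
\end{question}

By Theorem~\ref{thm:works}, a counterexample has at least eight vertices and is not simplicial.

\subsection{Inscribed polytopes}

The polytope $P_5$ has vertices of two different norms. So our results do not answer \cite[Question 6.7]{Win21}, which concerns inscribed polytopes whose edges all have the same length. The construction relies on the quadrilaterals $Z_j$ changing their shape between $P_5$ and $Q_5$, whereas an inscribed polygon is determined by its side lengths.

\begin{question}
If twins have all their vertices on a sphere centered at the origin, is their defect necessarily zero?
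\end{question}

\end{document}
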